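\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\he}{\hat{\mathbf e}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\bE}{\mathbf E}
\newcommand{\bz}{\mathbf z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Homogenization of a biomechanical model for plant tissues:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Piatnitski and Ptashnyk for a plant tissue, in which the Biot and Stokes equations are coupled in both directions to a reaction-diffusion-convection system. After unfolding, the microscopic and macroscopic problems are the same variational identities, posed on different subspaces of a fixed Hilbert space. One abstract linear equation and one maximum estimate then give existence, strong two-scale convergence and uniqueness. The passage to the limit uses only the basic energy. We also correct the effective drift and examine two conditions on which the original argument relies.
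\end{abstract}

{\small\noindent{\bf Key words.} Homogenization; two-scale convergence; unfolding; Mosco convergence; Biot--Stokes system; plant tissues.}

\section{Introduction}

The stiffness of a plant cell wall is regulated by cross-links between calcium and pectin \cite{WHH}, and mechanical loads can break these links. Piatnitski and Ptashnyk \cite{PP} modelled this feedback for a periodic tissue with poroelastic walls and fluid-filled cells of size $\ve$. Their main result \cite[Theorems 5.2 and 7.1]{PP} is the convergence of solutions, as $\ve\to0$, to a solution of a macroscopic system. It comes with strong two-scale convergence of strain and velocity \cite[Lemma 6.1]{PP} and with well-posedness on both scales \cite[Theorem 3.3, Lemma 8.3]{PP}.

The original proof differentiates the mechanical equations in time, estimates the fluid pressure, and passes to the limit in the interface integrals. Well-posedness takes two separate contraction arguments, each supported by Alikakos iterations.

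Our proof treats the limit problem as the case $\ve=0$ of the microscopic one. When the coupling is frozen, both the mechanics and the chemistry are instances of one linear equation on a subspace of a Hilbert space. Its solution depends continuously on the coefficients and on the subspace. For fixed $\ve$ this continuity gives existence, by Schauder's theorem. For $\ve\to0$ the same statement gives homogenization, with strong convergence of all gradients. Neither higher time derivatives nor the fluid pressure nor the Biot--Stokes interface integrals enter the limit passage. A single level-set estimate replaces all the Alikakos iterations, and uniqueness is proved once for all $\ve\ge0$.

Three points in the statement of \cite{PP} need care.
\begin{enumerate}
\item The proof of \cite[Lemma 3.2]{PP} takes a uniform bound on the time derivative of the elasticity tensor as a consequence of the assumptions. That derivative contains the cross-link density, whose bound is in turn deduced there from the strain estimate. We derive the theorem from the same bound, and we also establish the bound in three cases: for short times; for all times if the reactions control the pectin mass, as those proposed in \cite{PP} do; and, for small $\ve$, whenever the macroscopic problem has a solution of the class asserted in \cite{PP}. The last condition is necessary for the theorem of \cite{PP} to hold. We do not prove that arbitrary reactions exclude blow-up at large times.
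\item The time regularity asserted in \cite{PP} fails unless the initial and boundary data are compatible (Remark~\ref{r:comp}). We prove it for compatible data. Existence and convergence of subsequences do not need it.
\item The formula for the effective drift has to be corrected (Remark~\ref{r:drift}).
\end{enumerate}

The individual tools are known. We use two-scale convergence \cite{Al,Ng} and unfolding \cite{CDG}, in the isometric form of \cite{MT,Vi}. Convergence of subspaces is due to Mosco \cite{Mo}; see \cite{SN} for its use in parabolic problems. The closest abstract approach is \cite{NVW}, which treats linear autonomous systems by unfolding. Strong convergence is deduced from convergence of energies in \cite{BFM} and, for a tissue model, in \cite{JMN}. The exponential weight in that argument is taken from \cite[Section 6]{PP}. Energy identities by regularization in time are classical \cite{LM}, and uniqueness of finite-energy solutions of a linear Biot--Stokes system is proved in \cite{AW}. The maximum estimate follows De Giorgi's method \cite{LSU}, which \cite{PP} applies to the macroscopic calcium density. Integration of a mass balance in time is a standard device for reaction-diffusion systems \cite{Pi}. Related cell wall models are analysed in \cite{PS,Pt}, and randomly distributed cells in \cite{PP2}. No result of \cite{PP} is used in our proofs.

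Section~\ref{s:model} recalls the model, and Section~\ref{s:spaces} gives its weak formulation for $\ve\ge0$. Section~\ref{s:lin} contains the linear theory. Existence is proved in Section~\ref{s:ex}, the homogenization theorem in Section~\ref{s:hom}, and uniqueness and regularity in Section~\ref{s:un}. The maximum estimate is proved in the Appendix.

\section{Microscopic model}\label{s:model}

Let $\Omega\subset\R^3$ be a bounded $C^{1,\alpha}$ domain and $Y$ an open box with period lattice $\mathbb L$. The cell interior is a domain $Y_f$ with $\overline Y_f\subset Y$, and the wall is $Y_e=Y\setminus\overline Y_f$. The membrane $\Gamma=\partial Y_f$ has a regular open part $\widetilde\Gamma$ that is impermeable to calcium.

We fix the usual geometric conventions behind the extension and trace results quoted in \cite{PP}. The surface $\Gamma$ is connected and of class $C^2$, the set $\Gamma\setminus\widetilde\Gamma$ has positive area, and the cells stay at a distance of order $\ve$ from $\partial\Omega$. Precisely, let $Y^\delta\subset Y$ be the $\delta$-neighbourhood of $Y_f$, with $\delta>0$ fixed and arbitrarily small. For $0<\ve\le1$, let $\Omega_f^\ve$ be the union of the sets $\ve(Y_f+k)$ with $k\in\mathbb L$ and $\ve(Y^\delta+k)\subset\Omega$. Define $\Gamma^\ve$ and $\widetilde\Gamma^\ve$ likewise, and put $\Omega_e^\ve=\Omega\setminus\overline{\Omega_f^\ve}$. The normal $n$ points out of $\Omega_e^\ve$, $\Pi_\tau$ is the tangential projection, and $\be$ is the symmetric gradient.

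The densities $b=(b_1,b_2,b_3)$ of two forms of pectin and of cross-links, and the calcium density $c=(c_e,c_f)$, satisfy for $0<t<T$
\begin{equation}\label{m:chem}
\begin{aligned}
&\partial_tb=\dv(D_b\nabla b)+g_b(c_e,b,\be(u))&&\text{in }\Omega_e^\ve,\\
&\partial_tc_e=\dv(D_e\nabla c_e)+g_e(c_e,b,\be(u))&&\text{in }\Omega_e^\ve,\\
&\partial_tc_f=\dv(D_f\nabla c_f-\mathcal G(v)c_f)+g_f(c_f)&&\text{in }\Omega_f^\ve,\\
&D_b\nabla b\cdot n=\ve P(b)&&\text{on }\Gamma^\ve,\\
&c_e=c_f,\quad D_e\nabla c_e\cdot n=(D_f\nabla c_f-\mathcal G(v)c_f)\cdot n&&\text{on }\Gamma^\ve\setminus\widetilde\Gamma^\ve,
\end{aligned}
\end{equation}
and both calcium fluxes vanish on $\widetilde\Gamma^\ve$. The wall displacement $u$, the pore pressure $p$, the fluid velocity $v$ (written $\partial_tu_f$ in \cite{PP}) and the fluid pressure $p_f$ satisfy
\begin{equation}\label{m:mech}
\begin{aligned}
&\rho_e\partial_t^2u-\dv(\bE_b\be(u))+\nabla p=0,\quad\rho_p\partial_tp-\dv(K^\ve\nabla p-\partial_tu)=0&&\text{in }\Omega_e^\ve,\\
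&\rho_f\partial_tv=\dv\sigma_f,\quad\dv v=0,\quad\sigma_f=\ve^2\mu\,\be(v)-p_fI&&\text{in }\Omega_f^\ve,\\
&(\bE_b\be(u)-pI)n=\sigma_fn,\quad n\cdot\sigma_fn=-p&&\text{on }\Gamma^\ve,\\
&\Pi_\tau\partial_tu=\Pi_\tau v,\quad(\partial_tu-K^\ve\nabla p)\cdot n=v\cdot n&&\text{on }\Gamma^\ve.
\end{aligned}
\end{equation}
Here $K^\ve=K(x,y)$ and $\bE_b=\bE(y,\kappa*b_3)$ with $y=x/\ve$, where $\kappa*b_3=\int_0^t\kappa(t-\tau)b_3(\tau)\,d\tau$. On $\partial\Omega$,
\begin{equation}\label{m:bc}
D_b\nabla b\cdot n=F_b(b),\quad D_e\nabla c_e\cdot n=F_c(c_e),\quad\bE_b\be(u)n=F_u,\quad(K^\ve\nabla p-\partial_tu)\cdot n=F_p.
\end{equation}
At $t=0$ we prescribe $(b,c,u,\partial_tu,p,v)=(b_0,c_0,u_0^\ve,u_1,p_0^\ve,v_0)$.

The constants $\rho_e,\rho_p,\rho_f,\mu,D_e,D_f$ and the entries of $D_b=\operatorname{diag}(d_1,d_2,d_3)$ are positive. We write $z=(b,c_e,c_f)$, $g=(g_b,g_e,g_f)$ and $D=\operatorname{diag}(D_b,D_e,D_f)$. The following assumptions hold throughout. They are those of \cite{PP}, with {\bf A4} slightly weakened.
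\begin{itemize}
\item[\bf A1.] $\bE\in C_{\rm per}(Y;C_b^2(\R))$ has the major and minor symmetries, and $\bE(y,r)$ is uniformly positive definite on symmetric matrices for $r\ge0$. The kernel $\kappa\ge0$ is smooth and $\kappa(0)=0$.
\item[\bf A2.] $K\in C(\overline\Omega;L^\infty_{\rm per}(Y))$ is uniformly positive definite.
\item[\bf A3.] $\mathcal G:\R^3\to\R^3$ is bounded and Lipschitz.
\item[\bf A4.] $g_f$ and $F_c$ are Lipschitz, and $P$ and $F_b$ are locally Lipschitz. For $z\ge0$,
\[
|g(z,S)|\le C(1+|z|)(1+|S|),\qquad|P(b)|+|F_b(b)|\le C(1+|b|),
\]
and the reaction and boundary sources of $z_i$ are non-negative when $z_i=0$. For $z,z'\in[0,R]^5$,
\begin{align*}
|g(z,S)-g(z',S')|&\le C_R\big[(1+|S|+|S'|)|z-z'|+|S-S'|\big],\\
|g_b(z,S)-g_b(z',S')|&\le C_R\big[(1+|S|+|S'|)|b-b'|+|z-z'|+|S-S'|\big].
\end{align*}
\item[\bf A5.] $b_0,c_0$ are bounded and non-negative, $u_1\in H^1(\Omega)^3$, $v_0\in H^2(\Omega)^3$, and $\dv v_0=0$ in $\Omega_f^\ve$. Further, $F_u\in H^2(0,T;L^2(\partial\Omega))^3$ and $F_p\in H^1(0,T;L^2(\partial\Omega))$. The functions $u_0^\ve\in H^1(\Omega_e^\ve)^3$ and $p_0^\ve\in H^1(\Omega)$ vanish on $\partial\Omega$ and, for given $f_u,f_p\in L^2(\Omega)$, solve
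\begin{gather*}
\dv(\bE(x/\ve,0)\be(u_0^\ve))=f_u\ \text{ in }\Omega_e^\ve,\qquad\dv(K^\ve\nabla p_0^\ve)=f_p\ \text{ in }\Omega,\\
\bE(x/\ve,0)\be(u_0^\ve)n=\ve^2\mu\,\Pi_\tau(\be(v_0)n)\ \text{ on }\Gamma^\ve.
\end{gather*}
\end{itemize}
Since $\kappa(0)=0$,
\begin{equation}\label{e:dE}
\partial_t\bE_b=\partial_r\bE(y,\kappa*b_3)\;\kappa'*b_3,\qquad|\partial_t\bE_b|\le C\int_0^t|b_3|\,d\tau.
\end{equation}

\section{Function spaces and weak solutions}\label{s:spaces}

\paragraph{Unfolding.} Fix a bounded open set $O$ containing all cells $\ve(Y+k)$, $\ve\le1$, that meet $\Omega$. We extend any function $\varphi$ on a subset of $\Omega$ by zero and \emph{identify} it with its unfolding
\[
(x,y)\mapsto\varphi(\ve k+\ve y),\qquad x\in\ve(Y+k),\quad y\in Y.
\]
With the measure $dx\,dy/|Y|$ on $O\times Y$, this preserves products and integrals. We write $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_q$ for the scalar product and the $L^2$ and $L^q$ norms there. In the same way, functions on $\Gamma^\ve$, with measure $\ve\,dS$, become functions on $O\times\Gamma$. For bounded sequences, weak and strong two-scale convergence are weak and strong convergence in $L^2(O\times Y)$ \cite{MT,Vi}.

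We use the following theorem \cite{Al,Ng}. A bounded sequence in $H^1(\Omega)$ has a subsequence that converges in $L^2(\Omega)$ and $L^2(\partial\Omega)$ to some $\varphi\in H^1(\Omega)$, and whose gradients converge weakly two-scale to $\nabla\varphi+\nabla_y\varphi^1$ with $\varphi^1\in L^2(\Omega;H^1_{\rm per}(Y))$. Conversely, every such pair is a strong limit: take $\varphi+\ve\varphi^1(x,x/\ve)$ for smooth $\varphi^1$ and use density.

\paragraph{Two operators on the unit cell.} Let $\varphi$ be defined on the collar $Y^\delta\setminus\overline Y_f$. Subtract its $L^2$-projection onto affine functions, extend the remainder to $Y_f$ by reflection and cut-off, and add the affine part back. This extension $\bar\varphi$ preserves affine functions. Applying it in every cell and using the Poincar\'e and Korn inequalities in the collar, we get the standard bounds \cite{OSY}
\begin{equation}\label{e:ext}
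\|\bar\varphi\|_q\le C\|\varphi\|_q,\qquad\|\nabla\bar\varphi\|_q\le C\|\nabla\varphi\|_q,\qquad\|\be(\bar\varphi)\|\le C\|\be(\varphi)\|\qquad(q=1,2)
\end{equation}
for the extension from $\Omega_e^\ve$ to $\Omega$.

For $\eta\in H^1(Y_f)^3$ put $\mathcal R\eta=\eta-\nabla_y\theta$, where $\theta\in H^2\cap H_0^1(Y_f)$ solves $\Delta_y\theta=\dv_y\eta$. The operator $\mathcal R$ is bounded in $H^1$ and preserves tangential traces. It is the restriction of the $L^2$-orthogonal projection onto divergence-free fields. Set
\[
\mathcal N_v=\{\eta\in H^1(Y_f)^3:\dv_y\eta=0,\ \Pi_\tau\eta|_\Gamma=0\},\qquad\mathcal N_c=\{\beta\in H^1(Y_f):\beta|_{\Gamma\setminus\widetilde\Gamma}=0\}.
\]
Since $\mathcal R$ maps $C_0^\infty(Y_f)^3$ into $\mathcal N_v$, the space $\mathcal N_v$ is $L^2$-dense in the divergence-free fields.

\paragraph{The spaces.} For $\ve>0$ let
\begin{align*}
Z^\ve&=\{\zeta=(\zeta_b,\zeta_e,\zeta_f)\in H^1(\Omega_e^\ve)^4\times H^1(\Omega_f^\ve):\ \zeta_e=\zeta_f\text{ on }\Gamma^\ve\setminus\widetilde\Gamma^\ve\},\\
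V^\ve&=\{\xi=(\phi,\psi,\eta)\in H^1(\Omega_e^\ve)^4\times H^1(\Omega_f^\ve)^3:\ \dv\eta=0,\ \Pi_\tau\phi=\Pi_\tau\eta\text{ on }\Gamma^\ve\}.
\end{align*}
We put $\hn=\ve\nabla$ for fluid velocities and $\hn=\nabla$ for all other functions.

For $\ve=0$, the components $\phi,\psi,\zeta_b$ are functions in $H^1(\Omega)$, each accompanied by a corrector in $L^2(\Omega;H^1_{\rm per}(Y_e)/\R)$. The components $\zeta_e,\zeta_f$ are one function in $H^1(\Omega)$, with a corrector in $L^2(\Omega;H^1_{\rm per}(Y\setminus\widetilde\Gamma)/\R)$. Finally, $\eta-\phi\in L^2(\Omega;\mathcal N_v)$. This defines $Z^0$ and $V^0$. Marking correctors by the superscript $1$, we put
\[
\hn\varphi=\nabla\varphi+\nabla_y\varphi^1,\qquad\hn\bar\varphi=\nabla\varphi+\nabla_y\overline{\varphi^1},\qquad\hn\eta=\nabla_y\eta.
\]
Wall quantities live on $\Omega\times Y_e$, fluid quantities on $\Omega\times Y_f$, and $\hn\bar\varphi$ on $\Omega\times Y$. All are extended by zero.

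For every $\ve\ge0$, let $\he$ be the symmetric part of $\hn$, and let $\gamma\zeta$ be the trace of $(\zeta_b,\zeta_e)$ on $\Sigma=\partial\Omega\sqcup(O\times\Gamma)$. We identify $\zeta$ with $(\zeta,\gamma\zeta,\hn\zeta)$, and $\xi$ with the pair
\[
\xi_1=(\phi,\psi,\eta,\hn\psi,\hn\bar\psi,\hn\eta,\psi|_{\partial\Omega}),\qquad\xi_2=(\hn\phi,\phi|_{\partial\Omega}).
\]
Then $Z^\ve$ and $V^\ve$ are subspaces of products of $L^2$ spaces that do not depend on $\ve$. Let $\mathcal H=L^2(O\times Y)^5\times L^2(\Sigma)^4$.

Subspaces $V_n$ \emph{converge} to $V$ (in the sense of Mosco) if each element of $V$ is a strong limit of elements $\xi^n\in V_n$, and each weak limit point of a bounded sequence $\xi^n\in V_n$ belongs to $V$. Such a limit is closed.

\begin{lemma}\label{l:spaces}
{\rm(a)} $Z^\ve\to Z^0$ and $V^\ve\to V^0$ as $\ve\to0$.

{\rm(b)} If $\zeta^n\in Z^{\ve_n}$ is bounded, where $\ve_n>0$ is constant or tends to $0$, then $(\zeta^n,\gamma\zeta^n)$ is precompact in $\mathcal H$.

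{\rm(c)} Uniformly in $\ve\ge0$, for $\zeta\in Z^\ve$, $\xi\in V^\ve$ and $\nu>0$,
\begin{gather}
\|\zeta\|_6\le C(\|\zeta\|+\|\hn\zeta\|),\qquad\|\gamma\zeta\|_{L^1(\Sigma)}\le C(\|\zeta\|_1+\|\hn\zeta\|_1),\label{e:sob}\\
\|\zeta\|_4^2+\|\gamma\zeta\|^2_{L^2(\Sigma)}\le\nu\|\hn\zeta\|^2+C_\nu\|\zeta\|^2,\label{e:int}\\
\|\hn\phi\|\le C(\|\phi\|+\|\he(\phi)\|),\quad\|\hn\eta\|\le C(\|\eta\|+\|\he(\eta)\|),\quad\|\hn\bar\psi\|\le C\|\hn\psi\|.\label{e:korn}
\end{gather}
\end{lemma}

\begin{proof}
For $\ve>0$ we solve the constraints by writing
\begin{equation}\label{e:dec}
\zeta_f=\bar\zeta_e+\ve\beta,\qquad\eta=\mathcal R\bar\phi+\beta'.
\end{equation}
The wall components are then arbitrary. After unfolding, $\beta$ and $\beta'$ take an arbitrary value in $\mathcal N_c$ and $\mathcal N_v$ on each cell containing fluid, and vanish elsewhere. For $\ve=0$ the corresponding formulas on $\Omega\times Y_f$ are $\zeta_f^1=\overline{\zeta_e^1}+\beta$ and $\eta=\phi+\beta'$, with arbitrary $\beta\in L^2(\Omega;\mathcal N_c)$ and $\beta'\in L^2(\Omega;\mathcal N_v)$.

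Consider a bounded sequence with $\ve\to0$. By \eqref{e:ext}, the two-scale compactness theorem applies to the extension $\bar\varphi$ of each wall component. Its restriction to $\Omega_f^\ve$ converges strongly in $L^2(O;H^1(Y_f))$, because the $y$-gradient is $O(\ve)$. Hence its trace on $\Gamma$ converges strongly, and $\mathcal R\bar\phi$ has the same strong limit as $\bar\phi$. In each cell, $\hn\bar\varphi$ is a fixed bounded linear function of $\hn\varphi$, the same as for $\ve=0$. So it inherits weak or strong convergence from $\hn\varphi$. Finally, $\beta'$ is bounded in $L^2(O;\mathcal N_v)$, and $\beta$ is bounded in $L^2(O;\mathcal N_c)$ by the Poincar\'e inequality. Thus all weak limit points lie in $Z^0$ or $V^0$, and (b) follows. For constant $\ve$, (b) is Rellich's theorem with compactness of the trace.

To approximate an element of $Z^0$ or $V^0$ strongly, use the converse part of the two-scale theorem for the wall components, and insert the cell averages in $x$ of $\beta,\beta'$ into \eqref{e:dec}. This proves (a).

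For $\ve>0$, \eqref{e:sob} and \eqref{e:korn} follow from \eqref{e:ext} and the Sobolev, trace and Korn inequalities in $\Omega$ and $Y_f$. For the term $\ve\beta$, apply in each cell the scale-invariant inequality $\|\beta\|_{L^6}\le C\|\nabla\beta\|_{L^2}$ on $\mathcal N_c$, and sum. Interpolation, and the trace bound applied to $\zeta_i^2$, give \eqref{e:int}. The case $\ve=0$ follows by strong approximation and Fatou's lemma.
\end{proof}

The initial data converge by the classical stationary theory \cite{Al,OSY}. Namely, $p_0^\ve\to p_0\in H_0^1(\Omega)$ in $L^2(\Omega)$, and $(u_0^\ve,\hn u_0^\ve)\to(u_0,\hn u_0)$ strongly, where $u_0\in H_0^1(\Omega)^3$ and its corrector solve
\begin{equation}\label{e:init}
(\bE(y,0)\he(u_0),\he(\phi))=-(f_u,\phi)\quad\text{for all }\phi\in H_0^1(\Omega)^3\text{ and all }\phi^1.
\end{equation}
Indeed, the surface load in {\bf A5} is $O(\ve)$ in the dual of $H^1$ by \eqref{e:int}. So weak limits solve \eqref{e:init}, the energies converge, and Korn's inequality gives strong convergence. We set $u_0^0=u_0$, $p_0^0=p_0$ and $K^0=K$. Let $F$ denote $(F_b,F_c)$ on $\partial\Omega$ and $(P,0)$ on $O\times\Gamma$.

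\begin{definition}\label{d:weak}
A \emph{weak solution} for $\ve\ge0$ consists of a non-negative $z\in L^2(0,T;Z^\ve)\cap C([0,T];L^2)$ and of $u,p,v$ with
\[
\hn u,\ \partial_tu,\ p,\ v\in L^\infty(0,T;L^2),\quad\hn p,\ \hn v\in L^2(0,T;L^2),\quad\Big(u(t)-u_0^\ve,\int_0^tp,\int_0^tv\Big)\in V^\ve,
\]
such that for all $\xi\in V^\ve$ and $\zeta\in Z^\ve$
\begin{gather}
\begin{aligned}
&\frac d{dt}\big[\rho_e(\partial_tu,\phi)+\rho_p(p,\psi)+\rho_f(v,\eta)\big]+(\bE_b\he(u),\he(\phi))+(K^\ve\hn p,\hn\psi)\\
&\quad+\mu(\he(v),\he(\eta))+(\hn\bar p,\phi+\eta)-(\partial_tu+v,\hn\bar\psi)=(F_u,\phi)_{\partial\Omega}+(F_p,\psi)_{\partial\Omega},
\end{aligned}\label{w:mech}\\
\frac d{dt}(z,\zeta)+(D\hn z,\hn\zeta)=(g(z,\he(u)),\zeta)+(\mathcal G(v)c_f,\hn\zeta_f)+(F(\gamma z),\gamma\zeta)_\Sigma.\label{w:chem}
\end{gather}
Both identities are understood after integration over $(0,t)$, with the prescribed initial values.
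\end{definition}

For $\ve>0$ this is the weak formulation of \cite{PP}, posed in the energy class. The interface terms have been rewritten using $\int_{\Gamma^\ve}\psi\,\eta\cdot n=-\int_{\Omega_f^\ve}\eta\cdot\nabla\bar\psi$. We recover $p_f$, and identify the case $\ve=0$ with the macroscopic system, in Section~\ref{s:hom}.

\section{A priori estimates and convergence results for a linear problem}\label{s:lin}

Let $X_1,X_2$ be separable Hilbert spaces and $V\subset X_1\times X_2$ a closed subspace. Let $M=M^*\ge0$ and $B$ be bounded operators on $X_1$ with $(Bw,w)\ge0$, and put $|w|_M^2=(Mw,w)$. Let $A(t)=A(t)^*\ge0$ be a Lipschitz family of bounded operators on $X_2$. The data are $w_0\in X_1$, $f_1\in L^2(0,T;X_1)$ and $f_2\in H^1(0,T;X_2)$.

We seek $w\in L^2(0,T;X_1)$ and $s\in L^\infty(0,T;X_2)$, with $|w|_M$ bounded, such that for a.e.\ $t$ we have $U(t):=(\int_0^tw,s(t))\in V$ and
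\begin{equation}\label{e:lin}
(Mw(t)-Mw_0,\xi_1)+\int_0^t\big[(Bw-f_1,\xi_1)+(As-f_2,\xi_2)\big]d\tau=0\qquad\text{for all }\xi\in V.
\end{equation}
We assume the following, with some constant $L$.
\begin{itemize}
\item[\bf L1.] The norms of $M$, $B$, $A(t)$ are at most $L$, and $-LA\le A'\le LA$.
\item[\bf L2.] $|\xi_1|^2\le L\big(|\xi_1|_M^2+(B\xi_1,\xi_1)\big)$ and $|\xi_2|^2\le L\big(|\xi_1|_M^2+(A\xi_2,\xi_2)\big)$ for $\xi\in V$.
\item[\bf L3.] $\inf_{\xi\in V}|w_0-\xi_1|_M=0$, and $(f_2(0),\xi_2)=0$ whenever $(0,\xi_2)\in V$.
\end{itemize}

\begin{lemma}\label{l:energy}
Problem \eqref{e:lin} has a unique solution. For a.e.\ $t$,
\begin{equation}\label{e:id}
\Big[\tfrac12|w|_M^2+\tfrac12(As,s)-(f_2,s)\Big](t)=\tfrac12|w_0|_M^2+\int_0^t\big[(f_1-Bw,w)+\tfrac12(A's,s)-(f_2',s)\big],
\end{equation}
and, with $C=C(L,T)$,
\begin{equation}\label{e:est}
|w(t)|_M^2+|s(t)|^2+\int_0^t|w|^2\le C\Big(|w_0|_M^2+|f_2(0)|^2+\int_0^t\big(|f_1|^2+|f_2'|^2\big)\Big).
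\end{equation}
\end{lemma}

\begin{proof}
Take any solution. For $t<0$ extend $w,s,f_1,f_2$ by zero and $A$ by $A(0)$. Write $\varphi_h(t)=h^{-1}\int_t^{t+h}\varphi$. Subtracting \eqref{e:lin} at times $t+h$ and $t$ gives
\[
(Mw_h'+Bw_h-f_{1,h},\xi_1)+((As)_h-f_{2,h},\xi_2)=h^{-1}\mathbf 1_{(-h,0)}(t)\,(Mw_0,\xi_1).
\]
We may take $\xi=(w_h,s_h')=(U(t+h)-U(t))/h\in V$. We have $(As)_h=As_h+O(h)$ uniformly, and $hs_h'\to0$ in $L^2$, so replacing $(As)_h$ by $As_h$ costs $o(1)$ after integration. Now integrate over $(-h,t)$, and integrate by parts the terms containing $s_h'$. As $h\to0$ we obtain \eqref{e:id}, with $\frac12|w_0|_M^2$ replaced by the limit of
\begin{equation}\label{e:layer}
\frac1h\int_{-h}^0\big[(Mw_0,w_h(\tau))-(f_2(\tau+h),s_h(\tau))\big]d\tau.
\end{equation}

Let $t\downarrow0$ outside a null set. By \eqref{e:lin}, {\bf L3} and the bound on $|w|_M$, we have $(Mw_0,w(t))\to|w_0|_M^2$. Every weak limit point of $U(t)$ has the form $(0,\xi_2)\in V$, so $(f_2(0),s(t))\to0$ by {\bf L3}. The integrand in \eqref{e:layer} is therefore $(1+\tau/h)|w_0|_M^2+o(1)$. This proves \eqref{e:id}.

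Since $w_h\to w$, the value $w(t)$ lies in the closure $V^{(1)}$ of $\{\xi_1:\xi\in V\}$, and the first inequality of {\bf L2} applies to it. The second gives $|s(t)|^2\le L\big(t\int_0^t|w|_M^2+(As,s)(t)\big)$. Young's and Gronwall's inequalities now yield \eqref{e:est}, and hence uniqueness.

For existence, take increasing finite-dimensional spaces $V_n$ with dense union in $V$. Choose $\xi^n\in V_n$ with $|\xi_1^n-w_0|_M\to0$, and $\delta_n\downarrow0$ with $\delta_n|\xi^n|^2\le1$. Solve the linear ordinary differential system for $U(t)\in V_n$
\begin{equation}\label{e:gal}
\delta_n(U'',\xi)+(MU_1''+BU_1'-f_1,\xi_1)+(AU_2-f_2,\xi_2)=0\quad(\xi\in V_n),\qquad U(0)=0,\ U'(0)=\xi^n.
\end{equation}
Testing with $U'$ gives \eqref{e:est} for $(w,s)=(U_1',U_2)$, with $\delta_n|U'|^2$ added on the left and $\delta_n|\xi^n|^2$ added to the data. Hence $\delta_nU'\to0$, and any weak limit solves \eqref{e:lin}.
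\end{proof}

\begin{lemma}\label{l:conv}
Let a sequence of problems \eqref{e:lin} and a limit problem satisfy {\bf L1}--{\bf L3} with the same $M$ and $L$. Suppose that $V_n\to V$, that $B_n$, $B_n^*$, $A_n(t)$, $A_n'(t)$ converge strongly to $B$, $B^*$, $A(t)$, $A'(t)$ for a.e.\ $t$, and that the data converge in $X_1\times L^2(0,T;X_1)\times H^1(0,T;X_2)$. Then $(w_n,s_n)\to(w,s)$ strongly in $L^2(0,T;X_1\times X_2)$.
\end{lemma}

\begin{proof}
Continue all problems to $(0,T+1)$, keeping $A$ and $f_2$ constant and $f_1$ zero after $T$. By \eqref{e:est} the solutions are bounded. For any weak limit point, the integral of $U$ over each interval lies in $V$, so $U(t)\in V$ a.e. Testing with $\xi^n\in V_n$, $\xi^n\to\xi$, shows that the limit solves \eqref{e:lin}. By uniqueness, $(w_n,s_n)\rightharpoonup(w,s)$.

Multiply \eqref{e:id} by $e^{-2Lt}$ and integrate over $(0,T+1)$. With $\Theta(t)=\int_t^{T+1}e^{-2L\tau}d\tau$ this gives
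\begin{align*}
\mathcal Q(w,s)&:=\int\Big[\tfrac12e^{-2Lt}\big(|w|_M^2+(As,s)\big)+\Theta\big((Bw,w)-\tfrac12(A's,s)\big)\Big]\\
&\phantom:=\tfrac12\Theta(0)|w_0|_M^2+\int\Big[e^{-2Lt}(f_2,s)+\Theta\big((f_1,w)-(f_2',s)\big)\Big],
\end{align*}
and likewise for the $n$-th problem. The second line is affine in the solution, so $\mathcal Q_n(w_n,s_n)\to\mathcal Q(w,s)$. Expanding the quadratic form, we find $\mathcal Q_n(w_n-w,s_n-s)\to0$. Since $\Theta\le e^{-2Lt}/(2L)$, condition {\bf L1} shows that, for arbitrary arguments,
\[
\mathcal Q_n(\tilde w,\tilde s)\ge c\int_0^T\big[|\tilde w|_M^2+(B_n\tilde w,\tilde w)+(A_n\tilde s,\tilde s)\big],\qquad c>0.
\]

It remains to pass from these seminorms to norms. Let $w_n^*(t)$ and $U_n^*(t)$ be the orthogonal projections of $w(t)$ onto $V_n^{(1)}$ and of $U(t)$ onto $V_n$. They converge to $w$ and $U$ in $L^2$, because $V_n\to V$. The first inequality of {\bf L2}, applied to $w_n-w_n^*$, gives $w_n\to w$. The second, applied to $U_n-U_n^*$, then gives $s_n\to s$.
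\end{proof}

\paragraph{The two applications.} For a given bounded $b\ge0$, identity \eqref{w:mech} has the form \eqref{e:lin} with $V=V^\ve$ and $U=(u-u_0^\ve,\int_0^tp,\int_0^tv)$. The bracket defines $M$, the elastic term defines $A$, and the other four terms on the left define $B$. The last two of these are skew-symmetric. The load $f_1$ is $F_p$ in the trace component, and $f_2=(-\bE_b\he(u_0^\ve),F_u)$.

Condition {\bf L1} holds with a constant determined by $\|\partial_t\bE_b\|_\infty$, and {\bf L2} follows from Lemma~\ref{l:spaces}(c). For the first part of {\bf L3}, note that $(u_1,p_0^\ve,\mathcal R\bar u_1)\in V^\ve$, and that $v_0-\mathcal R\bar u_1$ is divergence-free in $y$, hence an $L^2$-limit of fields with values in $\mathcal N_v$. The second part is void for $\ve>0$. For $\ve=0$ it is \eqref{e:init} with $\phi=0$. In particular, \eqref{e:est} gives a function $\Lambda$, independent of $\ve$, such that
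\begin{equation}\label{e:strain}
|\partial_t\bE_b|\le L\text{ on }(0,t_0)\quad\Longrightarrow\quad\|\he(u)(t)\|\le\Lambda(L)\text{ on }(0,t_0).
\end{equation}

For a given right-hand side, \eqref{w:chem} also has the form \eqref{e:lin}, now with $V=Z^\ve$ and $X_2=\{0\}$. Truncations at a common level preserve $Z^\ve$ and obey the usual chain rules. For $\ve=0$ one multiplies the corrector by the derivative of the truncation. The following estimate is proved in the Appendix.

\begin{lemma}\label{l:max}
For each $\Lambda>0$ there is $\lambda>0$, independent of $\ve\ge0$, with the following property. Let $N>0$, $z\in L^2(0,t_0;Z^\ve)$, $\partial_tz\in L^2(0,t_0;(Z^\ve)')$ and $|z_i(0)|\le N$. Suppose that for a.e.\ $t$ there is $a\ge0$ with $\|a\|\le\Lambda$ such that
\begin{equation}\label{e:sub}
\langle\partial_tz,\zeta\rangle+\Lambda^{-1}\|\hn\zeta\|^2\le\big(N+|z|,\ a|\zeta|+\Lambda|\hn\zeta|\big)+\Lambda\big(N+|\gamma z|,|\gamma\zeta|\big)_\Sigma
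\end{equation}
whenever $\zeta_i=\operatorname{sign}(z_i)(|z_i|-k)^+$ with $k>0$. Then $|z_i|\le2Ne^{\lambda t}$ for all $i$.
\end{lemma}

By {\bf A3} and {\bf A4}, the lemma applies to \eqref{w:chem} with $a=C(1+|\he(u)|)$. Thus the densities of every weak solution are bounded in terms of $\sup_t\|\he(u)\|$ and the data.

\section{Existence of a solution of the microscopic problem}\label{s:ex}

Fix $R>0$ and let $[\,\cdot\,]$ be the componentwise projection onto $[0,R]$. For $\bz=(z,z_\Sigma)\in L^2(0,T;\mathcal H)$, first solve \eqref{w:mech} with the tensor $\bE_{[b]}$. Then solve
\begin{equation}\label{e:frozen}
\frac d{dt}(\hat z,\zeta)+(D\hn\hat z,\hn\zeta)=(g([z],\he(u)),\zeta)+(\mathcal G(v)[c_f],\hn\zeta_f)+(F([z_\Sigma]),\gamma\zeta)_\Sigma
\end{equation}
in $Z^\ve$, with the given initial values. Put $\Phi^\ve(\bz)=(\hat z,\gamma\hat z)$. All the maps $\Phi^\ve$, $\ve\ge0$, act on the same space.

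\begin{lemma}\label{l:phi}
Let $\ve_n>0$ be constant or tend to $0$, let $\ve=\lim\ve_n$, and let $\bz_n\in L^2(0,T;\mathcal H)$.

{\rm(a)} The sequence $\Phi^{\ve_n}(\bz_n)$ is precompact.

{\rm(b)} If $\bz_n\to\bz$, then $\Phi^{\ve_n}(\bz_n)\to\Phi^\ve(\bz)$. Moreover, $\partial_tu$, $p$, $v$, $\hn u$, $\hn p$, $\hn v$ and $\hn\hat z$ converge strongly in $L^2((0,T)\times O\times Y)$.
\end{lemma}

\begin{proof}
(a) By \eqref{e:dE}, \eqref{e:strain} and {\bf A4}, the loads in \eqref{e:frozen} are bounded in $L^2$. Hence $\hat z_n$ is bounded in $L^2(0,T;Z^{\ve_n})$. Integrate \eqref{e:frozen} over $(t,t+h)$ and test with $\hat z_n(t+h)-\hat z_n(t)$. This gives
\[
\int_0^{T-h}\|\hat z_n(t+h)-\hat z_n(t)\|^2dt\le Ch.
\]
By \eqref{e:int}, the time translates of $(\hat z_n,\gamma\hat z_n)$ therefore converge in $L^2(0,T-h;\mathcal H)$ as $h\to0$, uniformly in $n$. By Lemma~\ref{l:spaces}(b), the integrals over any fixed time interval are precompact in $\mathcal H$. These two properties characterize precompact sets in $L^2(0,T;\mathcal H)$ \cite[Theorem 1]{Si}.

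(b) The coefficients $K^{\ve_n}$, $\bE_{[b_n]}(t)$ and $\partial_t\bE_{[b_n]}(t)$ are bounded and converge in measure. So they converge strongly as multiplication operators, and Lemma~\ref{l:conv} applies to the mechanics. Since $|g([z],S)|\le C_R(1+|S|)$, the loads in \eqref{e:frozen} then converge in $L^2$ by dominated convergence. Apply Lemma~\ref{l:conv} again.
\end{proof}

Condition (H) below is the bound taken for granted in the proof of \cite[Lemma 3.2]{PP}.

\begin{theorem}\label{t:ex}
Assume one of the following.
\begin{itemize}
\item[\rm(H)] There is $L$ such that $|\partial_t\bE_b|\le L$ for every $\ve>0$ and every weak solution on any interval $(0,t_0)\subset(0,T)$.
\item[\rm(M)] There is $\alpha\in(0,\infty)^3$ such that $\alpha\cdot g_b(z,S)\le C(1+|b|)$ for all $z\ge0$ and $S$.
\end{itemize}
Then \eqref{m:chem}--\eqref{m:bc} has, for every $\ve>0$, a weak solution, and these solutions satisfy
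\begin{equation}\label{e:B}
\sup_\ve\|\partial_t\bE_{b^\ve}\|_{L^\infty}<\infty.
\end{equation}
Without {\rm(H)} or {\rm(M)}, the same holds on an interval $(0,T_0)$ independent of $\ve$.
\end{theorem}

The reactions in \cite[Remark 2.3]{PP} satisfy $g_{b,1}+g_{b,2}+2g_{b,3}\le0$, which is (M).

\begin{proof}
By Lemma~\ref{l:phi} with constant $\ve$ and Schauder's theorem, $\Phi^\ve$ has a fixed point $(z,\gamma z)$. Test \eqref{e:frozen} with $\zeta_i=\min(z_i,0)$. The drift term vanishes, and the other terms on the right are non-positive by {\bf A4}. Hence $z\ge0$.

It remains to choose $R$ so that $z\le R$. Put $\ell(t)=\|\partial_t\bE_{[b]}(t)\|_\infty$. By \eqref{e:dE}, $\ell$ is continuous and $\ell(t)\le CRt$. The growth bounds of {\bf A4} survive truncation. So \eqref{e:strain} and Lemma~\ref{l:max} give a number $R(L)$, independent of $R$ and $\ve$, such that
\[
\ell\le L\text{ on }(0,t_0)\quad\Longrightarrow\quad z\le R(L)\text{ on }(0,t_0).
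\]
For the short-time statement take $R=R(1)$ and $T_0=\min(T,1/(CR))$.

Under (H) take $R=R(L+1)$. Until $\ell$ first reaches $L+1$, the truncation is inactive, so $\ell\le L$ by (H). Hence $\ell$ never reaches $L+1$.

Under (M) put $J=\int_0^t\sum_i\alpha_id_ib_i$. Integrate the equations for $b_i$ in time and add them with weights $\alpha_i$. For scalar $\zeta\ge0$ we get
\[
(\alpha\cdot b,\zeta)+(\nabla J,\nabla\zeta)\le C(1+J,\zeta)+C(1+\gamma J,\gamma\zeta)_\Sigma.
\]
Since $\partial_tJ\le(\max_id_i)\,\alpha\cdot b$, Lemma~\ref{l:max} bounds $J$ independently of $R$ and $\ve$. By \eqref{e:dE}, $\ell\le L$ with such a constant $L$. Take $R=R(L)$.
\end{proof}

\section{Derivation of macroscopic equations}\label{s:hom}

Write $\langle\cdot\rangle_j=|Y|^{-1}\int_{Y_j}\cdot\,dy$ and $\vartheta_j=|Y_j|/|Y|$ for $j=e,f$, and $\vartheta_\Gamma=|\Gamma|/|Y|$. Let $D(y)=D_j$ on $Y_j$. The cell functions are periodic, and are determined up to constants by the following identities for all periodic $H^1$ test functions $\varphi$ on the respective domain:
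\begin{align*}
&\int_{Y_e}\bE(y,r)(S+\be_y(w^S)):\be_y(\varphi)=0,&&\int_{Y_e}K(e_k+\nabla_yw_p^k)\cdot\nabla_y\varphi=0,\\
&\int_{Y_e}(K\nabla_yw_e^k-e_k)\cdot\nabla_y\varphi=0,&&\int_{Y_e}K\nabla_yq\cdot\nabla_y\varphi=-\int_\Gamma(v\cdot n)\varphi,\\
&\int_{Y_e}(e_k+\nabla_y\omega_b^k)\cdot\nabla_y\varphi=0,&&\int_{Y\setminus\widetilde\Gamma}D(y)(e_k+\nabla_y\omega^k)\cdot\nabla_y\varphi=0.
\end{align*}
Here $S$ is a symmetric matrix and $\dv_yv=0$. Each problem is solvable by the Lax--Milgram lemma. Put $W(y,r)S=S+\be_y(w^S)$ and
\begin{equation}\label{e:coef}
\begin{aligned}
&\bE^{\rm hom}=\langle\bE W\rangle_e,&&K^{\rm hom}e_k=\langle K(e_k+\nabla_yw_p^k)\rangle_e,\\
&K_ue_k=\langle e_k-K\nabla_yw_e^k\rangle_e,&&Q(v)=\langle v\rangle_f-\langle K\nabla_yq\rangle_e,\\
&D_{b,i}^{\rm hom}e_k=d_i\langle e_k+\nabla_y\omega_b^k\rangle_e,&&D^{\rm hom}e_k=\textstyle\sum_{j=e,f}D_j\langle e_k+\nabla_y\omega^k\rangle_j,\\
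&{\rm v}_f\cdot e_k=\langle\mathcal G(v)\cdot(e_k+\nabla_y\omega^k)\rangle_f.
\end{aligned}
\end{equation}
The tensors $W$ and $\bE^{\rm hom}$ are evaluated at $r=\kappa*b_3$. The macroscopic equations in $\Omega_T=(0,T)\times\Omega$ are
\begin{equation}\label{e:macro}
\begin{aligned}
&\vartheta_e\rho_e\partial_t^2u+\rho_f\langle\partial_tv\rangle_f-\dv(\bE^{\rm hom}\be(u))+\nabla p=0,\\
&\vartheta_e\rho_p\partial_tp-\dv(K^{\rm hom}\nabla p-K_u\partial_tu-Q(v))=0,\\
&\vartheta_e\partial_tb-\dv(D_b^{\rm hom}\nabla b)=\langle g_b(c,b,W\be(u))\rangle_e+\vartheta_\Gamma P(b),\\
&\partial_tc-\dv(D^{\rm hom}\nabla c-{\rm v}_fc)=\langle g_e(c,b,W\be(u))\rangle_e+\vartheta_fg_f(c).
\end{aligned}
\end{equation}
On $\partial\Omega$, the normal components of the four expressions under the divergence equal $F_u$, $F_p$, $F_b(b)$ and $F_c(c)$. The fluid satisfies
\begin{equation}\label{e:stokes}
\begin{aligned}
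&\rho_f\partial_tv-\dv_y(\mu\be_y(v)-\pi_fI)+\nabla p=0,\quad\dv_yv=0&&\text{in }\Omega_T\times Y_f,\\
&\Pi_\tau v=\Pi_\tau\partial_tu,\quad n\cdot(\mu\be_y(v)-\pi_fI)n=-p^1&&\text{on }\Omega_T\times\Gamma,
\end{aligned}
\end{equation}
where
\begin{equation}\label{e:p1}
p^1=\sum_k\big(w_p^k\,\partial_{x_k}p+w_e^k\,\partial_tu\cdot e_k\big)+q.
\end{equation}
The initial values are $(b,c,u,\partial_tu,p,v)=(b_0,c_0,u_0,u_1,p_0,v_0)$.

\begin{theorem}\label{t:hom}
Consider weak solutions of \eqref{m:chem}--\eqref{m:bc} that satisfy \eqref{e:B}, such as those of Theorem~\ref{t:ex}. Every sequence $\ve\to0$ has a subsequence along which they converge to a weak solution of \eqref{e:macro}--\eqref{e:p1}, in the following sense:
\begin{align*}
&\bar u^\ve\to u\ \text{ in }H^1(0,T;L^2(\Omega)),\qquad\bar p^\ve\to p,\quad\bar b^\ve\to b,\quad c^\ve\to c\ \text{ in }L^2(\Omega_T),\\
&\nabla\varphi^\ve\to\nabla\varphi+\nabla_y\varphi^1\ \text{ strongly two-scale, for }\varphi=u,p,b,c,\\
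&v^\ve\to v,\quad\ve\nabla v^\ve\to\nabla_yv,\quad p_f^\ve\to p\ \text{ strongly two-scale}.
\end{align*}
\end{theorem}

\begin{proof}
\emph{Convergence.} By \eqref{e:B}, \eqref{e:strain} and Lemma~\ref{l:max}, all $z^\ve$ are bounded by one number $R$. For this $R$, $\bz^\ve=(z^\ve,\gamma z^\ve)$ is a fixed point of $\Phi^\ve$. By Lemma~\ref{l:phi}(a), a subsequence converges to some $\bz$ with values in $[0,R]$. By Lemma~\ref{l:phi}(b), $\bz=\Phi^0(\bz)$, so the limit is a weak solution for $\ve=0$, and all unknowns and gradients converge strongly two-scale. The extensions converge too, because the extension is a fixed $L^2$-bounded operator on the unit cell that preserves constants. For limits independent of $y$, strong two-scale convergence is convergence in $L^2(\Omega_T)$.

\emph{The fluid pressure.} The Laplacian is an isomorphism from $H^2\cap H_0^1(Y_f)$ onto $L^2(Y_f)$. So for $\ve\ge0$ we can define $\pi^\ve$ in each fluid cell by
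\[
\int_{Y_f}\pi^\ve\Delta_y\theta=\int_{Y_f}\big(\mu\,\he(v^\ve):\nabla_y^2\theta+\hn\bar p^\ve\cdot\nabla_y\theta\big)\qquad\text{for all }\theta\in H^2\cap H_0^1(Y_f).
\]
The functions $\pi^\ve$ are bounded in $L^2((0,T)\times O\times Y)$. Any $\eta$ equals $\mathcal R\eta+\nabla_y\theta$, and $v^\ve$ and $v_0$ are orthogonal to $\nabla_y\theta$. Hence, after adding $-(\pi^\ve,\dv_y\eta)$ to its left side, \eqref{w:mech} holds without the divergence constraint on $\eta$. For $\ve>0$ this is the weak form of \eqref{m:mech} with $p_f^\ve=\bar p^\ve+\ve\pi^\ve$. In particular $p_f^\ve\to p$.

\emph{The equations.} Let $\ve=0$. Testing \eqref{w:mech} with $\phi^1$ alone gives $\he(u)=W\be(u)$. Testing with $\psi^1$ alone gives
\[
\int_{Y_e}\big(K(\nabla p+\nabla_yp^1)-\partial_tu\big)\cdot\nabla_y\psi^1=-\int_\Gamma(v\cdot n)\psi^1,
\]
which is \eqref{e:p1}. Testing with $\eta$ alone gives \eqref{e:stokes} with $\pi_f=\overline{p^1}+\pi^0$.

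The choice $\eta=\phi(x)$ gives the first equation of \eqref{e:macro}, because $\hn\bar p$ has mean $\nabla p$ over $Y$. The choice $\psi(x)$ gives the second, because by \eqref{e:p1}
\[
\langle K\hn p-\partial_tu\rangle_e-\langle v\rangle_f=K^{\rm hom}\nabla p-K_u\partial_tu-Q(v).
\]

In \eqref{w:chem}, use test functions $\zeta(x)$ with correctors $\sum_k\omega_b^k\partial_{x_k}\zeta$ for pectin and $\sum_k\omega^k\partial_{x_k}\zeta$ for calcium. The terms containing $b^1$ and $c^1$ vanish by the cell problems, and the last two equations of \eqref{e:macro} remain. Pure correctors as test functions determine $b^1$ and $c^1$.

The flux conditions are the natural ones for these identities. The test functions used span $V^0$ and $Z^0$, so Definition~\ref{d:weak} with $\ve=0$ is equivalent to the macroscopic problem.
\end{proof}

\begin{remark}\label{r:drift}
All coefficients in \eqref{e:coef} except ${\rm v}_f$ are those of \cite{PP}. There the drift is $\langle\mathcal G(v)-D_f\nabla_y\chi\rangle_f$, where $\mathcal G(v)-D_f\nabla_y\chi$ is divergence-free in $Y_f$ and has zero flux on all of $\Gamma$. Testing with $y_k$ shows that this average always vanishes. In contrast, for $\widetilde\Gamma=\emptyset$, $D_e=D_f$ and constant $\mathcal G$, we have ${\rm v}_f=\vartheta_f\mathcal G$. The two-scale identity obtained in the proof of \cite[Theorem 7.1]{PP} agrees with \eqref{w:chem}. The discrepancy comes from the subsequent formula for $c^1$, which has a jump across $\Gamma\setminus\widetilde\Gamma$.
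\end{remark}

\section{Uniqueness and regularity of weak solutions}\label{s:un}

Call a weak solution \emph{regular} if $u\in H^1(0,T;H^1)$. This class contains the solutions considered in \cite{PP}.

\begin{theorem}\label{t:un}
Let $\ve\ge0$. A regular weak solution is the only weak solution.
\end{theorem}

\begin{proof}
Mark the regular solution by a star, take any other solution, and denote differences by tildes. Both have bounded densities. We have $\he(u^*)\in H^1(0,T;L^2)$. For $\ve=0$ this holds because $W(\cdot,r)\in L^2(Y_e)$ is Lipschitz in $r$, by the cell problem. Put $m(t)=\max_i\|\tilde b_i\|_{L^\infty((0,t)\times O\times Y)}$.

The mechanical difference solves \eqref{e:lin} with $w_0=0$, $f_1=0$ and $f_2=((\bE_{b^*}-\bE_b)\he(u^*),0)$. By \eqref{e:dE}, the tensor $\bE_{b^*}-\bE_b$ and its time derivative are bounded by $Cm(t)$, and $f_2(0)=0$. Hence \eqref{e:est} bounds $\|\he(\tilde u)\|+\|\tilde v\|$ by $Cm(t)$. Test the difference of the identities \eqref{w:chem} with $\tilde z$. By {\bf A3}, {\bf A4} and \eqref{e:int}, $\frac d{dt}\|\tilde z\|^2\le C(\|\tilde z\|^2+m^2)$. Thus
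\begin{equation}\label{e:diff}
\|\he(\tilde u)(t)\|+\|\tilde z(t)\|\le Cm(t).
\end{equation}

Suppose $m\not\equiv0$, and put $N=\frac14\sup_te^{-\lambda t}m(t)$, with $\lambda$ still to be chosen. By {\bf A4}, the difference of the terms $g_b$ is at most $(Ne^{\lambda t}+|\tilde b|)\,a$, where
\[
a=C\big(1+|\he(u)|+|\he(u^*)|\big)+4C\,\frac{|\he(\tilde u)|+|\tilde z|}{m(t)}\qquad(0/0=0).
\]
By \eqref{e:diff}, $\|a\|$ has a bound independent of $\lambda$. So $(\tilde b,0,0)$ satisfies \eqref{e:sub} with $Ne^{\lambda t}$ in place of $N$ on the right, and with $\Lambda$ independent of $\lambda$. The Appendix proves Lemma~\ref{l:max} under this weaker hypothesis. For the corresponding $\lambda$ we get $m(t)\le2Ne^{\lambda t}$, that is, $4N\le2N$, a contradiction. So $m\equiv0$, and all differences vanish by \eqref{e:est} and \eqref{e:diff}.
\end{proof}

Call the data \emph{compatible} for a given $\ve\ge0$ if two conditions hold. First, $\xi^0=(u_1,p_0^\ve,v_0)$ belongs to $V^\ve$, with some choice of correctors if $\ve=0$. Second, in the notation of Section~\ref{s:lin},
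\begin{equation}\label{e:comp}
|(f_1(0)-B\xi_1^0,\xi_1)+(f_2(0),\xi_2)|\le C_0|\xi_1|_M\qquad\text{for all }\xi\in V^\ve.
\end{equation}
This says that the initial values of $\partial_t^2u$, $\partial_tp$ and $\partial_tv$ given by the equations lie in $L^2$. With $C_0$ independent of $\ve$, it is the second bound on which the proof of \cite[Lemma 3.2]{PP} rests.

\begin{lemma}\label{l:reg}
For compatible data, every weak solution satisfies
\begin{equation}\label{e:reg}
\partial_t^2u,\ \partial_t\hn u,\ \partial_tp,\ \partial_tv\in L^\infty(0,T;L^2),\qquad\partial_t\hn p,\ \partial_t\hn v\in L^2(0,T;L^2).
\end{equation}
The bounds are uniform in $\ve>0$ if $C_0$ and $\|b\|_\infty$ are.
\end{lemma}

\begin{proof}
Since $b$ is bounded, {\bf A1} shows that $A''$ is bounded, and {\bf A5} gives $f_1\in H^1$ and $f_2\in H^2$. In \eqref{e:gal} take $\xi^n=\xi^0$. Testing at $t=0$ with $U''(0)$ gives $\delta_n|U''(0)|^2+|U_1''(0)|_M^2\le C_0^2$. The function $U'-\xi^0$ solves the same system with loads $f_1'$ and $f_2'-A\xi_2^0-A'U_2$. The time derivative of the second load is at most $|f_2''|+C(1+|U_2'-\xi_2^0|)$. Apply the estimate for \eqref{e:gal} and Gronwall's inequality, and let $n\to\infty$.
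\end{proof}

\begin{remark}\label{r:comp}
Assumptions {\bf A1}--{\bf A5} alone do not imply the regularity stated in \cite[Theorem 5.2]{PP}. Take $f_u=u_1=v_0=0$ and $F_u\equiv e_1$. With that regularity, $\sigma=\bE^{\rm hom}\be(u)$ would satisfy $\dv\sigma\in L^2(\Omega_T)$ and $\|\sigma(t)\|=o(t^{1/2})$ as $t\to0$. Testing $\sigma n=e_1$ with $(1-\operatorname{dist}(x,\partial\Omega)/t)^+e_1$ gives
\[
|\partial\Omega|\le Ct^{-1/2}\|\sigma(t)\|+Ct^{1/2}\|\dv\sigma(t)\|.
\]
Then $\|\dv\sigma(t)\|^2\ge c/t$ for small $t$, a contradiction.
\end{remark}

Part (a) of the next statement is the result of \cite{PP} under the two bounds used there. Part (b) needs neither bound, and its hypothesis is part of the conclusion of \cite[Theorem 5.2]{PP}.

\begin{corollary}
{\rm(a)} Assume {\rm(H)}, {\rm(M)} or $T\le T_0$, and let the data be compatible uniformly in $\ve>0$. Then the microscopic and macroscopic problems have unique weak solutions. They satisfy \eqref{e:reg}, and the whole family converges as in Theorem~\ref{t:hom}.

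{\rm(b)} Assume only that the macroscopic problem has a regular weak solution on $(0,T)$. Then for all small $\ve$ the microscopic problem has weak solutions on $(0,T)$ satisfying \eqref{e:B}, and the whole family converges to that solution as in Theorem~\ref{t:hom}.
\end{corollary}

\begin{proof}
(a) Combine Theorems~\ref{t:ex}, \ref{t:hom} and \ref{t:un} with Lemma~\ref{l:reg}, whose bounds pass to the limit.

(b) Let $R$ exceed the macroscopic densities. The proof of Theorem~\ref{t:un} applies unchanged to the truncated equations, so the given solution is the only fixed point of $\Phi^0$. By Lemma~\ref{l:phi}, the fixed points of $\Phi^\ve$ converge to it, together with their mechanical parts. The right side of \eqref{e:id} therefore converges uniformly in $t$. Its limit, the bound on $|f_2|$ and the constant in {\bf L2} do not depend on $R$. Hence $\sup_t\|\he(u^\ve)\|\le\Lambda$ for $\ve<\ve(R)$, with $\Lambda$ independent of $R$. Lemma~\ref{l:max} gives $z^\ve\le R_1$, with $R_1$ independent of $R$. For $R\ge R_1$ the truncation is inactive, and \eqref{e:B} follows from \eqref{e:dE}.
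\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:max}]
We allow $Ne^{\lambda t}$ in place of $N$ on the right side of \eqref{e:sub}. All constants below are independent of $\lambda$, $N$ and $\ve$. Put $\check z=e^{-\lambda t}z$. For $k\in[N,2N]$ let $\zeta_i=\operatorname{sign}(\check z_i)(|\check z_i|-k)^+$, so that $\zeta(0)=0$. Let $m=m(k)\le|O|$ be the essential supremum in $t$ of the measure of $\{\zeta(t)\ne0\}$, and put $H^2=\|\zeta\|^2+\|\hn\zeta\|^2$. We may assume $m>0$. H\"older's inequality and \eqref{e:sob} give
\begin{equation}\label{e:small}
\|\zeta\|+\|\hn\zeta\|_1+\|\gamma\zeta\|_{L^1(\Sigma)}\le Cm^{1/3}H.
\end{equation}

Use \eqref{e:sub} at the level $ke^{\lambda t}$ and multiply by $e^{-2\lambda t}$. Since $|\check z|\le|\zeta|+CN$ and $(\check z,\zeta)\ge\|\zeta\|^2$, we obtain
\[
\frac12\frac d{dt}\|\zeta\|^2+\lambda\|\zeta\|^2+\Lambda^{-1}\|\hn\zeta\|^2\le CNm^{1/3}H+C\big(\|\zeta\|_4^2+\|\zeta\|\|\hn\zeta\|+\|\gamma\zeta\|_{L^2(\Sigma)}^2\big).
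\]
For large $\lambda$, \eqref{e:int} and Young's inequality reduce this to
\[
\frac d{dt}\|\zeta\|^2+\lambda\|\zeta\|^2+\Lambda^{-1}H^2\le CN^2m^{2/3}.
\]
By \eqref{e:small}, the last two terms on the left are at least $(\lambda+cm^{-2/3})\|\zeta\|^2\ge c'\lambda^{1/4}m^{-1/2}\|\zeta\|^2$. Therefore
\[
\sup_t\|\zeta\|^2\le CN^2\lambda^{-1/4}m^{7/6}.
\]

Take $k_j=(2-2^{-j})N$ and $m_j=m(k_j)$. Chebyshev's inequality gives $m_{j+1}\le C\lambda^{-1/4}4^jm_j^{7/6}$. Choose $\lambda$ so large that $C\lambda^{-1/4}|O|^{1/6}\le4^{-6}$. Then $m_j\le4^{-6j}|O|$ by induction. Hence $m(2N)=0$, which means $|z_i|\le2Ne^{\lambda t}$.
\end{proof}

\end{document}
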